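\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Su}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title[Distances in maps with fixed vertex and face degrees]{The limit law of distances in random maps\\ with fixed vertex and face degrees\\ on any surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit law of the distance between two random vertices of a uniform map with faces of degree $p$ and vertices of degree $q$, for all $p,q$ with $1/p+1/q<1/2$. The surface is arbitrary, orientable or not, and its genus tends to infinity. The probability that the distance exceeds $R$ is $\exp(-b(R)/n_v)+o(1)$, where $n_v$ is the number of vertices and $b(R)$ is the size of a ball in the hyperbolic tessellation of type $\{p,q\}$.

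The result comes from a Poisson limit theorem valid for hypermaps of every hyperbolic type and for every invariant geodesic metric. In particular, it also gives the limit law of the hyperbolic distance on the associated surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{map} is a graph drawn on a closed surface so that its faces are discs. A uniformly chosen map is a random metric space, and the first question to ask about it is how far apart two of its vertices are. Sharp answers have mostly come from bijections. We answer the question for a family of maps for which no such bijection is known.

\subsection{Distances -- following a bijection}

Chassaing and Schaeffer \cite{CS} obtained the distance profile of random planar quadrangulations from their encoding by labeled trees. The encoding was extended to orientable surfaces by Chapuy, Marcus and Schaeffer \cite{CMS}, and to all surfaces by Chapuy and Do{\l}\k{e}ga \cite{CD}. Do{\l}\k{e}ga and Lepoutre \cite{DL} gave a blossoming bijection for all surfaces, which records both the face degrees and the distances to a pointed vertex. One of their motivations was to reach the metric properties of further classes of random maps.

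These constructions are most effective in fixed genus, and they leave the vertex degrees free. When the genus is proportional to the size, the geometry is very different.

\begin{theorem}[\cite{BCL}]
Consider uniform orientable triangulations with $2n$ faces and genus $g_n$, where $g_n/n\to\theta\in(0,1/2)$. With high probability, the typical distance and the diameter are both of order $\log n$.
\end{theorem}

Typical distances in this model are studied further by Lions \cite{Li}. The vertex degrees are again unconstrained.

\subsection{Distances -- when both degrees are fixed}

A map has \emph{type $\{p,q\}$} if its faces have degree $p$ and its vertices have degree $q$. We assume $1/p+1/q<1/2$. Such a map is a quotient of the regular tessellation $\{p,q\}$ of the hyperbolic plane, and its size is determined by its surface. Edmonds, Ewing and Kulkarni \cite{EEK} determined when such maps exist.

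For random graphs with prescribed degrees, the limit law of distances is obtained by revealing the edges one at a time \cite{HHM}. That method is not available here, since every vertex and every face must close up after a prescribed number of steps. The closest model which has been analyzed is that of uniform covers of a closed orientable surface \cite{MP,MNP,MPvH}.

\begin{theorem}[\cite{MPvH}]
Fix a closed orientable hyperbolic surface and $\varepsilon>0$. With probability tending to one, a uniform cover of degree $n$ has no new Laplace eigenvalue below $1/4-\varepsilon$.
\end{theorem}

An optimal spectral gap determines typical distances to first order \cite{GK,LP}, but it does not identify their fluctuations.

Let $b(R)$ be the number of vertices of the tessellation $\{p,q\}$ at graph distance at most $R$ from a given vertex. Our main theorem is the following.

\begin{theorem}\label{thm:graph}
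Let $\Su$ be a closed surface, orientable or not, which carries maps of type $\{p,q\}$, and let $n_v$ be their number of vertices. Let $D$ be the graph distance between two independent uniform vertices of a uniform rooted map of type $\{p,q\}$ on $\Su$. As $\chi_\Su\to-\infty$,
\[
\sup_{R\ge0}\ \Bigl|\PP(D>R)-\exp\Bigl(-\frac{b(R)}{n_v}\Bigr)\Bigr|\longrightarrow0 .
\]
\end{theorem}

In \emph{every} map of type $\{p,q\}$, the proportion of pairs at distance at most $R$ is at most $b(R)/n_v$. So typical distances in a random map are within an additive constant of the smallest possible ones. The law is the same on orientable and non-orientable surfaces, although the numbers of maps differ by an exponential factor (see Lemma~\ref{lem:conn}). For the tessellation $\{3,7\}$ one has $b(R)=7F_{2R+1}-6$, where $F_k$ are the Fibonacci numbers.

\begin{corollary}
In a uniform $7$-regular triangulation with $n_v$ vertices of an orientable or a non-orientable surface, $\PP(D>R)=\exp(-7F_{2R+1}/n_v)+o(1)$, uniformly in the integer $R\ge 0$.
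\end{corollary}

Turning each face into a regular hyperbolic $p$-gon with angles $2\pi/q$ makes the surface hyperbolic. For this metric the limit is a Gumbel law.

\begin{theorem}\label{thm:hyp}
In the setting of Theorem~\ref{thm:graph}, let $D_{\rm hyp}$ be the hyperbolic distance between two independent uniform points. For every real $t$,
\[
\PP\bigl(D_{\rm hyp}>\log(2|\chi_\Su|)+t\bigr)\longrightarrow \exp(-e^{t}).
\]
\end{theorem}

Both statements follow from Theorem~\ref{thm:poisson}, which covers all hypermaps of hyperbolic type. It says that the number of homotopy classes of short paths between two points is asymptotically Poisson.

The proof is not bijective. We first compute the probability that a given convex piece of the tessellation occurs in the random map, for pieces whose size grows with the map. That this probability should be governed by the Euler characteristic is the principle established by Magee and Puder \cite{MP} for surface groups, and extended to free products by Puder and Zimhoni \cite{PZ}. We obtain it here from a norm estimate for operators on perfect matchings, which applies equally to non-orientable maps. To make it uniform, we truncate a character expansion and apply Markov's inequality for polynomials, an idea taken from \cite{CGTV,MPvH}. We then show that all short paths between two points lie, with high probability, in a convex piece shaped like a theta graph.

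We do not determine the diameter. We also do not treat maps with several different vertex degrees or face degrees.

\subsection{Organization of the paper}
Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:dec} we decompose the operator which counts maps containing a given fragment. Section~\ref{sec:convex} treats the case of convex fragments, and Section~\ref{sec:metric} derives the metric results. The notation is collected in Appendix~\ref{sec:gloss}.

\section{Definitions}\label{sec:def}

Fix integers $m_1,m_2,m_3\ge2$ such that
\[
\eta\coloneqq1-\frac1{m_1}-\frac1{m_2}-\frac1{m_3}>0 .
\]
Indices are taken modulo $3$. The letter $C$ denotes constants which may change from line to line. We write $(n)_j=n(n-1)\cdots(n-j+1)$.

Let $\Omega$ be a set of $2n$ \emph{flags}. In the \emph{general model}, $\M$ is the set of perfect matchings of $\Omega$, and we put $\nn=2n$ and $\zeta=1$. In the \emph{oriented model}, $\Omega$ consists of $n$ positive and $n$ negative flags, $\M$ is the set of perfect matchings joining flags of opposite signs, and we put $\nn=n$ and $\zeta=2$. For $\Omega'\subset\Omega$, we write $\Sym(\Omega')$ for the group of permutations of $\Omega'$, which must preserve signs in the oriented model.

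A \emph{triple} is an element $(s_1,s_2,s_3)\in\M^3$ such that, for each $i$, every cycle of the graph $s_i\cup s_{i+1}$ has $2m_i$ flags. Take a hyperbolic triangle $\Delta$ with angles $\pi/m_i$. Gluing one copy of $\Delta$ per flag according to the three matchings gives a closed hyperbolic surface of Euler characteristic $-\eta n$. Connected triples are the labeled hypermaps of type $(m_1,m_2,m_3)$, and maps of type $\{p,q\}$ are the case $(q,2,p)$.

We call $n$ \emph{admissible} if it is divisible by each $m_i$ and, in the oriented model, $\eta n$ is even. The admissible integers are the multiples of a fixed integer, and we consider only them. Probabilities refer to a uniform triple.

Let $W$ be the group generated by the reflections $s_1,s_2,s_3$ in the sides of $\Delta$. A triple defines a right action of $W$ on $\Omega$, written $x\mapsto xg$. We identify $g\in W$ with the triangle $g\Delta\subset\HH$, so that $W$ is the set of flags of the tessellation, with matchings $g\leftrightarrow gs_i$. A \emph{wall} is the axis of a reflection of $W$.

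A \emph{fragment} $Y$ is a finite set $F$ of flags with three partial matchings $Y_1,Y_2,Y_3$, which respect signs in the oriented model. A component of $Y_i\cup Y_{i+1}$ is either a cycle or a path, called an \emph{$i$-cycle} or an \emph{$i$-arc}. A single flag counts as a path. With $k$ flags, $e$ edges and $c$ cycles in total, we put
\[
\chi(Y)=k-e+c .
\]
A \emph{free side} is a pair $(f,i)$ such that the flag $f$ is not covered by $Y_i$. Each arc has two free sides as its ends, and each free side is an end of exactly two arcs. Arcs are therefore arranged in \emph{boundary components}.

The fragment is \emph{convex} if each $i$-cycle has $2m_i$ flags and each $i$-arc has at most $m_i$ flags. An $i$-arc with exactly $m_i$ flags is \emph{straight}. A convex fragment is \emph{strictly convex} if no boundary component consists only of straight arcs. An \emph{embedding} of $Y$ in a triple is an injection $F\to\Omega$ which sends each $Y_i$ into $s_i$.

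\section{Decomposition of the counting operator}\label{sec:dec}

Let $A_i$ be the Markov operator on $L^2(\M)$ which moves from $s$ to a uniform $s'$ such that all cycles of $s\cup s'$ have $2m_i$ flags. Let $Y$ be a fragment with flag set $F\subset\Omega$ of size $k$, and let $P_i$ be multiplication by the indicator of $\{s\supset Y_i\}$. We put
\[
Z(Y)=\tr(P_1A_1P_2A_2P_3A_3),\qquad\text{so that}\qquad
\PP(Y_i\subset s_i\text{ for all }i)=\frac{Z(Y)}{Z(\emptyset)} .
\]
In Section~\ref{sub:eig} we bound the eigenvalues of $A_i$. In Section~\ref{sub:lev} we truncate the trace, and in Section~\ref{sub:pat} we show that the truncation is rational in $n$.

\subsection{Eigenvalues}\label{sub:eig}

We use two results on the irreducible characters $\chi_\kappa$ of $S_n$. The bound of Fomin and Lulov \cite{FL}, combined with Stirling's formula, gives
\begin{equation}\label{eq:FL}
|\chi_\kappa(m^{n/m})|\le C\sqrt n\,(\dim\kappa)^{1/m}.
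\end{equation}
Liebeck and Shalev \cite{LS} proved that for every $\varepsilon>0$,
\begin{equation}\label{eq:LS}
\sup_n\sum_{\kappa\vdash n}(\dim\kappa)^{-\varepsilon}<\infty .
\end{equation}

Under $\Sym(\Omega)$, the space $L^2(\M)$ is a multiplicity-free sum of irreducible representations indexed by $\lambda\vdash n$. They are $S^{2\lambda}$ in the general model \cite[VII.2]{Mac}, and $S^\lambda\otimes S^\lambda$ in the oriented model. Let $d_\lambda$ be their dimensions, and let $\omega^\lambda_i$ be the corresponding eigenvalue of $A_i$.

\begin{lemma}\label{lem:eig}
For every small $\varepsilon>0$ there is $C$ such that $|\omega_i^\lambda|\le n^C d_\lambda^{-(1-1/m_i)/2+\varepsilon}$.
\end{lemma}

\begin{proof}
Write $m=m_i$ and $d=d_\lambda$. In the oriented model $\omega_i^\lambda=\chi_\lambda(m^{n/m})/\dim\lambda$, and \eqref{eq:FL} applies.

In the general model, $\omega_i^\lambda$ is the value of the spherical function $\omega$ of $S^{2\lambda}$ at the coset type $(m^{n/m})$. Fix $s\in\M$, and let $S_n$ permute one chosen endpoint of each pair of $s$. The coset type of $(s,gs)$ is then the cycle type of $g$. Hence $\omega$ restricts to a positive definite class function on $S_n$:
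\[
\omega=\sum_\kappa a_\kappa\chi_\kappa,\qquad a_\kappa\ge0,\qquad\sum_\kappa a_\kappa\dim\kappa=1 .
\]

A type $\mu$ with $\ell$ parts has probability $1/z_\mu$ for a uniform permutation. For a uniform matching it has probability $2^{n-\ell}n!/(z_\mu(2n-1)!!)\ge2^{-\ell}/z_\mu$. Under the latter law $\omega^2$ has mean $1/d$. Separating the permutations with at most $\varepsilon\log_2d$ cycles from the others, and using $|\omega|\le1$, we get
\[
\sum_\kappa a_\kappa^2=\EE_{S_n}[\omega^2]\le d^{-1+\varepsilon}+\PP_{S_n}(\ell>\varepsilon\log_2d)\le n^Cd^{-1+\varepsilon}.
\]
The last step is Markov's inequality for $z^\ell$ with $z=2^{1/\varepsilon}$, whose mean is $\prod_{j\le n}(1+\frac{z-1}j)\le n^C$.

By \eqref{eq:FL}, it remains to bound $\sum a_\kappa(\dim\kappa)^{1/m}$. The terms with $\dim\kappa>\sqrt d$ contribute at most $d^{-(1-1/m)/2}$. By \eqref{eq:LS} there are at most $Cd^{\varepsilon}$ other terms. By Cauchy--Schwarz they contribute at most $n^Cd^{1/(2m)-1/2+\varepsilon}$.
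\end{proof}

\subsection{Levels}\label{sub:lev}

All the operators $A_i$ and $P_i$ commute with $G=\Sym(\Omega\setminus F)$. Therefore
\[
Z(Y)=\sum_\nu\dim\nu\cdot t_\nu ,
\]
where $\nu$ runs over the irreducible representations of $G$, and $t_\nu$ is the trace on the multiplicity space $\mathrm{Hom}_G(S^\nu,L^2(\M))$. Here $\nu$ is a Young diagram in the general model, and a pair of diagrams in the oriented model. Its \emph{level} is its total number of boxes outside the first rows. Let $Z_L(Y)$ be the sum restricted to levels at most $L$.

\begin{lemma}\label{lem:tail}
There are $C,c_0>0$ such that, for $L\ge1$ and $n\ge C(k+L)^4$,
\[
|Z(Y)-\zeta Z_L(Y)|\le n^{C+2k-c_0L}.
\]
\end{lemma}

\begin{proof}
By the branching rule, the multiplicity of $\nu$ is at most $(2n)^k$. If $\nu$ occurs in the component $\lambda$, then $d_\lambda\ge\dim\nu$. Lemma~\ref{lem:eig} with $\varepsilon=\eta/12$ gives
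\begin{equation}\label{eq:term}
|\dim\nu\cdot t_\nu|\le n^{C+2k}(\dim\nu)^{1-\sum_i(1-1/m_i)/2+3\varepsilon}=n^{C+2k}(\dim\nu)^{-\eta/4}.
\end{equation}

Suppose that $\kappa\vdash M$ has at least $j\le M^{1/4}$ boxes outside its first row, and at least $j$ outside its first column. We claim that $\dim\kappa\ge M^{j/4}$. Up to transposition $\kappa_1\ge\sqrt M$, and $\kappa$ contains a diagram $(\kappa_1,\rho)$ with $|\rho|=j$. Put $1,\dots,j$ at the start of its first row, and shuffle the rest of that row with $\rho$. This gives $\binom{\kappa_1}j\ge M^{j/4}$ standard tableaux.

In the general model, a diagram $\nu$ which occurs has at most $n$ rows. So the claim applies with $j=L$ to every $\nu$ of level above $L$. We conclude by \eqref{eq:term} and by \eqref{eq:LS} with exponent $\eta/8$.

In the oriented model, identify $\M$ with $S_n$. Multiplication by the sign commutes with $P_i$ and exchanges $\nu$ with its transpose $\nu'$. It conjugates $A_i$ to $(-1)^{n-n/m_i}A_i$. The product of these three signs is $(-1)^{\eta n}=1$, so $t_\nu=t_{\nu'}$. This accounts for the factor $\zeta=2$.

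It remains to consider the pairs $\nu$ such that both $\nu$ and $\nu'$ have level above $L$. The two diagrams of $\nu$ lie in a common $\lambda\vdash n$. So it is impossible that one is within $L/2$ boxes of a row while the other is within $L/2$ boxes of a column. Hence the claim applies to one of them with $j=\lceil L/2\rceil$, and we conclude as before.
\end{proof}

\subsection{Patterns}\label{sub:pat}

For $J\subset\Omega$, the \emph{pattern} $s|_J$ is the set of pairs of $s$ contained in $J$. The functions on $\M$ invariant under $\Sym(\Omega\setminus J)$ are exactly the functions of $s|_J$. On these functions $A_i$ acts by the matrix
\[
K_i(\sigma,\tau)=\PP\bigl(s'|_J=\tau\ \big|\ s|_J=\sigma\bigr),
\]
where $s'$ is one step of $A_i$ from $s$. Let $c(\sigma,\tau)$ be the number of cycles of $\sigma\cup\tau$.

\begin{lemma}\label{lem:step}
Fix $\sigma$ and $\tau$, and let $s|_J=\sigma$. For $n\ge m_i|J|$, both $K_i(\sigma,\tau)$ and $\PP(\tau\subset s'\mid s)$ are rational functions of $n$ whose denominator divides $(n)_{m_i|J|}$. They vanish unless all cycles of $\sigma\cup\tau$ have $2m_i$ flags. Moreover
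\[
K_i(\sigma,\tau)\le\PP(\tau\subset s'\mid s)\le(1+o(1))\,\nn^{-|\tau|+c(\sigma,\tau)}.
\]
The last inequality is an equality if all cycles of $s\cup\tau$ have $2m_i$ flags and each of its paths contains at most $m_i$ pairs of $s$.
\end{lemma}

\begin{proof}
We sample $s'$ one cycle at a time. Choose a starting flag in an unused pair of $s$ and move to its partner. Then repeat the following $m_i-1$ times: match the current flag to a uniform allowed flag in an unused pair, and move to the partner of that flag. Finally match the current flag to the starting flag. When $j$ pairs have been used, a random step has $(\nn/n)(n-j)$ possible outcomes.

To test whether $\tau\subset s'$, start each time on a component of $s\cup\tau$ which contains an edge of $\tau$, and at an end if it is a path. At most $|\tau|$ cycles are needed. The probability is a finite sum of products of polynomial factors divided by distinct factors $n-j$ with $j<m_i|\tau|$. Inclusion--exclusion over the patterns containing $\tau$ gives the same statement for $K_i$.

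An edge of $\tau$ can be created by a closing step only if it lies on a cycle of $s\cup\tau$, and this happens once per cycle. Each other edge of $\tau$ requires one prescribed outcome, which gives the upper bound. Under the last hypothesis these outcomes suffice, provided that the unprescribed steps avoid the pairs meeting $J$. They do so with probability $1-o(1)$.
\end{proof}

\begin{lemma}\label{lem:rat}
For $n\ge C(k+L)$, the quantity $Z_L(Y)$ is a rational function of $n$ whose denominator divides $((n)_{m(k+L)})^3$, where $m=\max_i m_i$.
\end{lemma}

\begin{proof}
Let $J$ consist of $F$ and $v\le L$ other flags, and let $S_\rho$ be a Young subgroup of $\Sym(J\setminus F)$. The trace of our operator on the vectors invariant under $\Sym(\Omega\setminus J)\times S_\rho$ is
\begin{equation}\label{eq:T}
T_\rho=\frac1{|S_\rho|}\sum_{g\in S_\rho}\ \sum_{\sigma_i\supset Y_i}K_1(\sigma_1,\sigma_2)K_2(\sigma_2,\sigma_3)K_3(\sigma_3,g\sigma_1).
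\end{equation}
Expand the Jacobi--Trudi determinant of each diagram of $\nu$ along its first row. If $\nu$ has level at most $L$, this writes $\chi_\nu$ as a combination of characters induced from such subgroups, with coefficients independent of $n$. By Frobenius reciprocity, $t_\nu$ is the same combination of the $T_\rho$. Since $\dim\nu$ is a polynomial in $n$, Lemma~\ref{lem:step} concludes the proof.
\end{proof}

\section{The convex case}\label{sec:convex}

We now restrict to strictly convex fragments. We first treat a fixed fragment, then make the estimate uniform in its size, and finally pass from triples to maps.

\subsection{A fixed fragment}

\begin{proposition}\label{prop:fixed}
If $Y$ is a fixed strictly convex fragment with $e$ edges and $c$ cycles, then $Z(Y)=(\zeta+o(1))\,\nn^{c-e}$. Moreover $Z(\emptyset)=\zeta+O(1/n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tail}, it suffices to estimate each term $\dim\nu\cdot t_\nu$ of fixed level $v$.

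Let $J\supset F$, and let $\sigma\supset Y_i$ and $\tau\supset Y_{i+1}$ be patterns on $J$ with $K_i(\sigma,\tau)\ne0$. Let $w(\sigma)$ be the number of free sides of $Y$ covered by $\sigma$, and let $u(\sigma)$ be the number of flags of $J\setminus F$ covered by $\sigma$. Then
\[
|\sigma|-|Y_i|=\tfrac12\bigl(w(\sigma)+u(\sigma)\bigr).
\]
A cycle of $\sigma\cup\tau$ which is not a cycle of $Y$ consists of whole $i$-arcs and of flags of $J\setminus F$. Give weight $1/(2m_i)$ to each of its flags, so that its total weight is $1$. By convexity each arc has weight at most $1/2$, and both its ends are covered. Each free side covered by $\sigma$ or $\tau$ is an end of exactly one $i$-arc. Therefore
\begin{equation}\label{eq:GB}
c(\sigma,\tau)-c(Y_i,Y_{i+1})\le\frac{\min(u(\sigma),u(\tau))}{2m_i}+\frac{w(\sigma)+w(\tau)}4 .
\end{equation}

\emph{Level $0$.} Here $t_\nu$ is the sum \eqref{eq:T} with $J=F$. Consider first the term $\sigma_i=Y_i$. If $s|_F=Y_i$, an arc with at most $m_i$ flags meets at most $m_i$ pairs of $s$. So the equality case of Lemma~\ref{lem:step} applies to $\tau=Y_{i+1}$. By \eqref{eq:GB}, any larger $\tau$ has a probability of smaller order. This term is thus $(1+o(1))\nn^{c-e}$.

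Any other term is $O(n^{c-e+\delta})$, where $\delta$ is the number of new cycles minus the number of new edges. Summing \eqref{eq:GB} over $i$ gives $\delta\le0$. Equality requires that every arc with a covered end is straight and has both ends covered. The covered free sides would then form a nonempty union of straight boundary components, which is excluded. Hence $\delta<0$.

\emph{Level $v\ge1$.} Let $J$ consist of $F$ and $v$ disjoint pairs of other flags. In the oriented model, take as many pairs of each sign as the level of the corresponding diagram. By Pieri's rule, $S^\nu$ contains a nonzero vector $\xi$ which is invariant under $\Sym(\Omega\setminus J)$ and odd under the transposition of each pair. Indeed, $\nu$ can be built from its truncated first rows by adding $v$ vertical strips of size two, each with one box in a first row.

Evaluation at $\xi$ embeds the multiplicity space of $\nu$, compatibly with all the operators, in the space $\mathcal W$ of functions of $s|_J$ which are odd under these transpositions. The dimension of $\mathcal W$ is bounded. Its functions vanish on any pattern that leaves both flags of some pair uncovered. They are therefore supported on patterns with $u\ge v$.

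A pattern $\sigma$ has probability of order $n^{-|\sigma|}$ under the uniform measure on $\M$. In the orthonormal basis of normalized indicators, the entries of $A_i$ are thus $O(n^{-(|\sigma|+|\tau|)/2+c(\sigma,\tau)})$. When we insert \eqref{eq:GB}, the terms in $w$ cancel. For $u(\sigma),u(\tau)\ge v$ we have
\[
-\frac{u(\sigma)+u(\tau)}4+\frac{\min(u(\sigma),u(\tau))}{2m_i}\le-\frac v2\Bigl(1-\frac1{m_i}\Bigr).
\]
It follows that
\[
\bigl\|P_iA_iP_{i+1}|_{\mathcal W}\bigr\|=O\Bigl(n^{-(|Y_i|+|Y_{i+1}|)/2+c(Y_i,Y_{i+1})-v(1-1/m_i)/2}\Bigr).
\]
Multiplying the three bounds by $\dim\nu=O(n^v)$ gives $\dim\nu\cdot t_\nu=O(n^{c-e-\eta v/2})$. This proves the first claim.

For $Y=\emptyset$ and $L$ large, $Z_L(\emptyset)$ is a rational function which tends to $1$. It is therefore $1+O(1/n)$, and Lemma~\ref{lem:tail} gives the second claim.
\end{proof}

\subsection{Growing fragments}

Fix two distinct flags $x,y\in\Omega$. A \emph{marked} fragment has two distinct marked flags, and each of its flags is connected to one of them. It \emph{occurs} if it has an embedding which sends the marked flags to $x$ and $y$. Such an embedding is unique. In the oriented model, the marked flags have the signs of $x$ and $y$.

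\begin{theorem}\label{thm:uniform}
For each integer $r\ge0$ there is $C$ with the following property. If $Y$ is a strictly convex marked fragment with $k$ flags and $\chi(Y)=2-r$, and if $n\ge k^C$, then
\[
\bigl|\nn^{r}\,\PP(Y\text{ occurs})-1\bigr|\le k^C/n .
\]
\end{theorem}

\begin{proof}
Let $\Pi(n)\sim\nn^{k-2}$ be the polynomial counting the ways of placing the unmarked flags in $\Omega$. Then $\PP(Y\text{ occurs})=\Pi(n)Z(Y)/Z(\emptyset)$. Take $L=C_1k$ with $C_1$ large in terms of $r$, and put $g(n)=\zeta\,\Pi(n)Z_L(Y)$. By Lemma~\ref{lem:tail}, there is an admissible $n_0\le k^{C}$, which we may take at least any fixed power of $k$, such that
\begin{equation}\label{eq:approx}
\bigl|g(n)-Z(\emptyset)\,\PP(Y\text{ occurs})\bigr|\le n^{-r-1}\qquad(n\ge n_0).
\end{equation}
In particular $|g(n)|\le C$ for admissible $n\ge n_0$.

By Lemma~\ref{lem:rat} and this bound, $g=P(z)/Q(z)$ with $z=1/n$. Here $Q(z)=\prod_{j<m(k+L)}(1-jz)^3$, and $P$ is a polynomial of degree at most $d=3m(k+L)$. On $I=[0,1/n_0]$ we have $\frac12\le Q\le1$ and $Q=1+O(k^2z)$. So $|P|\le C$ at the points $1/n$ with $n\ge n_0$ admissible.

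Markov's inequality states that $\|P'\|_I\le2d^2n_0\|P\|_I$. Every point of $I$ is within $C/n_0^2$ of one of the points $1/n$. For $n_0\ge4Cd^2$, this gives $\|P\|_I\le C+\frac12\|P\|_I$, so $\|P\|_I\le 2C$. Repeated use of the inequality gives $\|P^{(r+1)}\|_I\le k^C$.

Proposition~\ref{prop:fixed} and \eqref{eq:approx} show that $g(n)\sim\zeta\nn^{-r}$ as $n\to\infty$ with $Y$ fixed. This determines the Taylor polynomial of $P$ at $0$ up to order $r$. By Taylor's formula,
\[
g(n)=\zeta\nn^{-r}+O(k^Cn^{-r-1})\qquad(n\ge n_0).
\]
We conclude by \eqref{eq:approx} and $Z(\emptyset)=\zeta+O(1/n)$.
\end{proof}

\subsection{From triples to maps}

\begin{lemma}\label{lem:conn}
In both models, a uniform triple is connected with probability $1-o(1)$. In the general model, its surface is non-orientable with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The number of triples is $Z(\emptyset)\delta_1\delta_2\delta_3$, where
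\[
\delta_i=(\nn/n)^{n-n/m_i}\,\frac{n!}{m_i^{n/m_i}(n/m_i)!}
\]
is the number of possible steps of $A_i$. Let $\beta_n$ be this number divided by $|\Sym(\Omega)|$. By Proposition~\ref{prop:fixed} and Stirling's formula, $\beta_n\asymp K^nn^{\kappa}(n!)^\eta$ for large admissible $n$, with constants $K$ and $\kappa$. The probability of being disconnected is at most
\[
\sum_{1\le j\le n/2}\frac{\beta_j\beta_{n-j}}{\beta_n}\le C\sum_{1\le j\le n/2}j^{\kappa}\binom nj^{-\eta}=o(1).
\]

The number of rooted hypermaps is therefore asymptotic to $\nn\beta_n$. In the oriented model this counts the orientable ones, and there are none if $\eta n$ is odd. The ratio of the oriented count to the general count is $O\bigl(\binom{2n}n2^{-(2+\eta)n}\bigr)=O(2^{-\eta n})$.
\end{proof}

Each rooted hypermap has the same number of labelings. So, up to total variation distance $o(1)$, a uniform rooted hypermap of an orientable surface is given by the oriented model. For a non-orientable surface it is given by the general model.

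\section{Metric results for maps of any surface}\label{sec:metric}

Let $(\X,\dd)$ be a proper geodesic metric space on which $W$ acts isometrically, properly and cocompactly. The two main examples are the graph of the tessellation and $\HH$ itself. The space $\X$ is Gromov hyperbolic. Fix $a,a'\in\X$. By Coornaert's theorem \cite{Co}, there is $h>0$ such that
\begin{equation}\label{eq:growth}
\#\{g\in W:\dd(a,ga')\le R\}\asymp e^{hR}\qquad(R\to\infty).
\end{equation}

A triple defines the quotient of $\Omega\times\X$ by the relations $(xg,z)\sim(x,gz)$. In this quotient, the distance from $(x,a)$ to $(y,a')$ is the minimum of $\dd(a,\gamma a')$ over all $\gamma$ with $x\gamma=y$. Put
\[
B=\{\gamma\in W:\dd(a,\gamma a')\le R\},\qquad N=\#\{\gamma\in B:x\gamma=y\}.
\]
In the oriented model, we keep in $B$ only the elements whose parity is compatible with the signs of $x$ and $y$. In both models $|B|\asymp e^{hR}$. The distance exceeds $R$ if and only if $N=0$.

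\begin{theorem}\label{thm:poisson}
If $R=R(n)$ is such that $|B|/\nn\to\mu\in(0,\infty)$, then $N$ converges in distribution to a Poisson variable of mean $\mu$.
\end{theorem}

The factorial moments of $N$ cannot be used directly, because rare configurations with many short cycles contribute too much to them. We count instead the tuples of paths which span a convex fragment of the expected shape. These fragments are built in Sections~\ref{sub:hull} and~\ref{sub:theta}. In Section~\ref{sub:next} we show that they miss nothing.

\subsection{Convex hulls}\label{sub:hull}

A set $S\subset\X$ is \emph{$\rho$-quasiconvex} if all geodesics between its points stay within distance $\rho$ of it. The next lemma is a version of an argument of Scott \cite{Sc}. We assume throughout that $\rho$ exceeds a suitable constant.

\begin{lemma}\label{lem:hull}
To each nonempty $S\subset\X$ one can associate a set $U(S,\rho)\subset W$, increasing in $S$ and in $\rho$, such that the following hold when $S$ is $\rho$-quasiconvex.
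\begin{enumerate}
\item $U(S,\rho)$ contains every $g$ with $\dd(ga,S)\le\rho$, and all its elements satisfy $\dd(ga,S)\le C\rho$.
\item Suppose that $S$ is invariant under a free subgroup $H\le W$ of finite rank, and that $H\backslash S$ is bounded. Then $H\backslash U(S,\rho)$ is a connected, strictly convex fragment with $\chi=1-\operatorname{rank}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point $o$ in the interior of $\Delta$. Let $\mathcal K\subset\HH$ be the closed convex hull of $\{go:\dd(ga,S)\le\rho\}$, and let $\mathcal K^+$ be its closed $1$-neighborhood. We define $U(S,\rho)$ as the set of triangles contained in every half-plane which is bounded by a wall and contains $\mathcal K^+$. Monotonicity and the first inclusion in (1) are clear.

The spaces $\X$ and $\HH$ are equivariantly quasi-isometric, so the set spanning $\mathcal K$ is $C\rho$-quasiconvex. Since triangles in $\HH$ are thin, $\mathcal K$ lies within distance $C\rho$ of that set.

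Let $z'$ be a point outside $\mathcal K$, and let $z$ be its projection on $\mathcal K$. A wall which meets both $\mathcal K^+$ and $[z,z']$ passes within a bounded distance of $z$. The number of such walls is thus bounded. On the other hand, the number of walls separating a triangle at $z$ from a triangle at $z'$ grows linearly with the distance from $z$ to $z'$. If this distance is large, one of these walls avoids $\mathcal K^+$, and the triangle at $z'$ is not in $U(S,\rho)$. This proves (1).

The triangles of $U(S,\rho)$ form a convex region. At each vertex they occupy either a full disc or a sector of angle at most $\pi$. The group $H$ is torsion-free, so it acts freely on this region. Hence the quotient is a connected convex fragment, finite by (1). Its $\chi$ is the Euler characteristic of the quotient surface, which is $1-\operatorname{rank}H$.

A straight boundary component would lift to a geodesic line in the boundary of the region, invariant under a nontrivial element of $H$. This line would be the axis of that element, so it would lie in the invariant convex set $\mathcal K$. But $\mathcal K$ is in the interior of the region.
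\end{proof}

\subsection{Theta fragments}\label{sub:theta}

From now on we assume the hypothesis of Theorem~\ref{thm:poisson}, so that $e^{hR}\asymp n$. We use the scales
\[
\ell_r=(\log\log n)^{r+1},\qquad r\ge0 .
\]
For fixed $r$ we have $R=e^{O(\ell_0)}$, $\ell_r=o(\ell_{r+1})$ and $e^{\ell_r}=n^{o(1)}$.

Write $(\cdot\,|\,\cdot)_z$ for the Gromov product at $z$. A tuple $\bg=(\gamma_1,\dots,\gamma_r)\in B^r$ is \emph{spread} if, for all $j$ and all $i<j$,
\[
\dd(a,\gamma_ja')\ge R-\ell_j,\qquad(\gamma_ia'\,|\,\gamma_ja')_a\le\ell_j,\qquad(\gamma_i^{-1}a\,|\,\gamma_j^{-1}a)_{a'}\le\ell_j .
\]
If the second condition fails, then $\gamma_ja'$ is within distance $R-\ell_j+O(1)$ of the point at distance $\ell_j$ from $a$ on $[a,\gamma_ia']$. The third condition is similar. By \eqref{eq:growth}, for a spread $r$-tuple $\bg$,
\begin{equation}\label{eq:few}
\#\{\gamma'\in B:(\bg,\gamma')\text{ is not spread}\}=O\bigl(ne^{-h\ell_{r+1}}\bigr).
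\end{equation}
In particular there are $(1+o(1))|B|^r$ spread $r$-tuples.

Let $\bg$ be spread, with $r\ge1$. Choose geodesics $I_i=[a,\gamma_ia']$, and put
\[
H=\langle\gamma_i\gamma_1^{-1}:i\le r\rangle,\qquad S=H(I_1\cup\dots\cup I_r).
\]
Let $\Theta$ be the graph with two nodes joined by $r$ edges, whose lengths are those of the $I_i$. Its universal cover $\widetilde\Theta$ maps equivariantly onto $S$. A non-backtracking path is sent to a broken geodesic whose full pieces have length at least $R-\ell_r$, with Gromov products at most $\ell_r$ at the corners.

We apply the local-to-global principle for such paths in a hyperbolic space \cite[Ch.~5]{GH}. If the pieces are longer than $2\ell_r+C$, each corner reduces the distance between the endpoints by at most $2\ell_r+C$, and the path is within Hausdorff distance $\ell_r+C$ of a geodesic. For large $n$, it follows that $S$ is $\rho_r$-quasiconvex with $\rho_r=C_0\ell_r$ for a constant $C_0$, and that
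\begin{equation}\label{eq:QI}
\text{points at distance }t\text{ in }\widetilde\Theta\text{ have images at distance at least }t/2-C\ell_r .
\end{equation}
So $H$ is free of rank $r-1$. The elements of $H\gamma_1$ correspond to the nodes of $\widetilde\Theta$ at an odd number of edges from the base node. Those at three edges or more are outside $B$, by \eqref{eq:QI}. Thus
\begin{equation}\label{eq:coset}
H\gamma_1\cap B=\{\gamma_1,\dots,\gamma_r\}.
\end{equation}

Let $Y_{\bg}=H\backslash U(S,\rho_r)$, marked at $H$ and $H\gamma_1$. For $r=0$, let $Y_{\bg}$ consist of two isolated marked flags. In all cases $Y_{\bg}$ is strictly convex, has $e^{O(\ell_r)}$ flags, and satisfies $\chi(Y_{\bg})=2-r$. Let $E_{\bg}$ be the event that it occurs. For $r\ge1$, this means that $x\gamma_i=y$ for all $i$ and that $Hg\mapsto xg$ is injective on $Y_{\bg}$. Theorem~\ref{thm:uniform} gives
\begin{equation}\label{eq:main}
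\PP(E_{\bg})=(1+o(1))\,\nn^{-r},
\end{equation}
uniformly in $\bg$.

Suppose that $\bg^+=(\bg,\gamma')$ is spread, and denote its objects with a superscript $+$. For $r\ge1$ and $g\in H^+\setminus H$, the subtrees $\widetilde\Theta$ and $g\widetilde\Theta$ of $\widetilde\Theta^+$ are separated by a full edge. By \eqref{eq:QI}, the sets $S$ and $gS$ are at distance at least $R/3$. So $Y_{\bg}$ injects into $Y_{\bg^+}$, and
\begin{equation}\label{eq:mono}
E_{\bg^+}\subset E_{\bg}.
\end{equation}
This inclusion is trivial for $r=0$.

\subsection{Adding one path}\label{sub:next}

\begin{lemma}\label{lem:next}
Fix $r\ge0$, and let $\bg$ be a spread $r$-tuple. Conditionally on $E_{\bg}$, the following holds with probability $1-o(1)$, uniformly in $\bg$. For every $\gamma'\in B\setminus\{\gamma_1,\dots,\gamma_r\}$ with $x\gamma'=y$, the tuple $(\bg,\gamma')$ is spread and $E_{(\bg,\gamma')}$ holds.
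\end{lemma}

\begin{proof}
Let $\widehat Y=H\backslash W$ if $r\ge1$, and let $\widehat Y$ be two disjoint copies of $W$ if $r=0$. On $E_{\bg}$, the embedding of $Y_{\bg}$ extends to a map $\varphi:\widehat Y\to\Omega$ which commutes with the right action of $W$.

Take $u,u'\in W$ such that $\dd(a,ua)$ and $\dd(a',u'a')$ are $O(R)$, and take $\rho$ with $C\ell_r\le\rho=O(\ell_{r+1})$. For $r\ge1$, define
\[
Y(u,u',\rho)=H\backslash U\bigl(S\cup H[a,ua]\cup H\gamma_1[a',u'a'],\ \rho\bigr)\subset\widehat Y .
\]
For $r=0$, take $U([a,ua],\rho)$ in the first copy and $U([a',u'a'],\rho)$ in the second. Attaching geodesics to a quasiconvex set increases its quasiconvexity constant by $O(1)$. By Lemma~\ref{lem:hull}, $Y(u,u',\rho)$ is a strictly convex marked fragment with $e^{O(\rho)}$ flags. It contains $Y_{\bg}$ and has the same $\chi$. Applying Theorem~\ref{thm:uniform} to both fragments gives
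\begin{equation}\label{eq:free}
\PP\bigl(\varphi\text{ is not injective on }Y(u,u',\rho)\ \big|\ E_{\bg}\bigr)\le e^{O(\rho)}/n .
\end{equation}

\emph{Paths which are not spread.} Let $\gamma'\in B\setminus\{\gamma_1,\dots,\gamma_r\}$. By \eqref{eq:coset}, the flag of $\widehat Y$ reached from the first marked flag by $\gamma'$ differs from the second marked flag. Both lie in $Y(\gamma',1,C\ell_r)$. By \eqref{eq:free},
\[
\PP(x\gamma'=y\mid E_{\bg})\le e^{O(\ell_r)}/n .
\]
By \eqref{eq:few}, the sum of these probabilities over all $\gamma'$ such that $(\bg,\gamma')$ is not spread is $e^{O(\ell_r)-h\ell_{r+1}}=o(1)$.

\emph{Spread paths.} Suppose that $\bg^+=(\bg,\gamma')$ is spread and that $x\gamma'=y$, but that $E_{\bg^+}$ fails. Then two distinct flags of $Y_{\bg^+}$ have the same image in $\Omega$. Each has a representative $g\in W$ such that $ga$ is within distance $O(\ell_{r+1})$ of a point on one of $I_1,\dots,I_r$ or on $I'=[a,\gamma'a']$.

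At most two points of $I'$ are involved. So we can cut $I'$ into an initial segment, a middle segment of length $R/4$, and a final segment, with neither point inside the middle one. Choose $u$ such that $ua$ is within bounded distance of the end of the initial segment. Choose $u'$ such that $\gamma'u'a'$ is within bounded distance of the start of the final segment. Then
\begin{equation}\label{eq:pairs}
\dd(a,ua)+\dd(a',u'a')\le\tfrac34R+O(1).
\end{equation}

We now lift the two flags to $\widehat Y$. A representative $g$ near some $I_i$ or near the initial segment is lifted to the flag reached from the first marked flag by $g$. A representative $g=\gamma'g'$ near the final segment is lifted to the flag reached from the second marked flag by $g'$. In both cases the lift has image $xg$ under $\varphi$, and it projects to $H^+g$ under the natural map $\widehat Y\to H^+\backslash W$. So the two lifts are distinct and have the same image under $\varphi$. They lie in $Y(u,u',C\ell_{r+1})$.

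This last fragment depends on $\gamma'$ only through $(u,u')$. By \eqref{eq:growth}, the number of pairs satisfying \eqref{eq:pairs} is $O(Re^{3hR/4})=n^{3/4+o(1)}$. By \eqref{eq:free}, each fails with conditional probability $n^{-1+o(1)}$. A union bound concludes the proof.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\Sigma_r$ be the number of spread $r$-tuples $\bg$ for which $E_{\bg}$ holds, so that $\Sigma_0=1$. By \eqref{eq:few} and \eqref{eq:main}, $\EE\Sigma_r\to\mu^r$. Put
\[
Q_r(j)=\EE\bigl[\Sigma_r\mathbf 1_{\{N=r+j\}}\bigr],\qquad j\ge0,
\]
so that $\sum_jQ_r(j)=\EE\Sigma_r$.

By \eqref{eq:mono}, each tuple counted by $\Sigma_{r+1}$ extends a tuple counted by $\Sigma_r$. Each of the latter has at most $N-r$ extensions. By Lemma~\ref{lem:next}, the expected number of those with fewer than $N-r$ extensions is $o(1)$. Hence, for fixed $j\ge1$ and $j_0\ge1$,
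\[
Q_{r+1}(j-1)=jQ_r(j)+o(1),\qquad\sum_{j>j_0}Q_r(j)\le\frac{\EE\Sigma_{r+1}}{j_0}+o(1).
\]
The second relation shows that each $Q_r$ is tight. Let $\pi$ be a subsequential limit of $Q_0$, which is the law of $N$. By the first relation, $Q_r(j)\to(j+r)_r\,\pi(j+r)$ along the same subsequence. By tightness, $\sum_j(j)_r\,\pi(j)=\mu^r$ for all $r$. These factorial moments characterize the Poisson law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By Lemma~\ref{lem:conn}, we may work with a uniform triple of type $(q,2,p)$ in the appropriate model. Uniform vertices are the vertices of uniform flags. By symmetry, we may replace these flags by fixed flags $x\ne y$, after conditioning on their signs in the oriented model.

Let $\X$ be the graph of the tessellation, and let $a=a'$ be its vertex in $\Delta$. Each vertex has $2q$ flags, $q$ of each parity, and $n_v=n/q$. So $|B|/\nn=b(R)/n_v$ in both models.

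It suffices to prove the estimate along any sequence $R(n)$ for which $b(R)/n_v$ has a limit $\mu\in[0,\infty]$. If $0<\mu<\infty$, this is Theorem~\ref{thm:poisson}. If $\mu=0$, symmetry in $y$ gives $\EE N\le|B|/(\nn-1)\to0$. If $\mu=\infty$, fix $M$. By \eqref{eq:growth} there is a smaller radius $R'$ with $M\le b(R')/n_v\le CM$. The first case then gives $\limsup\PP(D>R)\le e^{-M}$, and $M$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Take $\X=\HH$. A uniform point is a pair $(x,a)$, where $x$ is a uniform flag and $a$ is uniform in $\Delta$. For fixed $a$ and $a'$, the lattice point theorem \cite{Pa} for the rotation subgroup of $W$ shows that the number of $\gamma$ of each parity with $\dd(a,\gamma a')\le R$ is asymptotic to $\pi e^R/(2\operatorname{area}\Delta)$. Since $2n\operatorname{area}\Delta=2\pi|\chi_\Su|$, we get $|B|/\nn\sim e^R/(2|\chi_\Su|)$ in both models. Apply Theorem~\ref{thm:poisson} with $R=\log(2|\chi_\Su|)+t$, and integrate over $a$ and $a'$ by dominated convergence.
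\end{proof}

\appendix
\section{Glossary}\label{sec:gloss}

\begin{tabular}{ll}
$\Omega$, $\M$ & The $2n$ flags and the allowed perfect matchings\\
$(\nn,\zeta)$ & $(2n,1)$ in the general model, $(n,2)$ in the oriented model\\
$\eta$ & $1-\sum_i1/m_i$; the Euler characteristic is $-\eta n$\\
$W$ & The reflection group of the triangle $\Delta$\\
$Z(Y)$, $Z_L(Y)$ & The trace counting triples which contain $Y$, and its truncation\\
$K_i(\sigma,\tau)$ & The matrix of $A_i$ on patterns\\
$B$, $N$ & The ball in $W$, and the number of its elements sending $x$ to $y$\\
$U(S,\rho)$ & The convex hull of Lemma~\ref{lem:hull}\\
$Y_{\bg}$, $E_{\bg}$ & The theta fragment of a spread tuple, and the event that it occurs
\end{tabular}

\begin{thebibliography}{MPvH}

\bibitem[BCL]{BCL} T.~Budzinski, G.~Chapuy and B.~Louf, \emph{Distances and isoperimetric inequalities in random triangulations of high genus}, arXiv:2311.04005.

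\bibitem[CD]{CD} G.~Chapuy and M.~Do{\l}\k{e}ga, \emph{A bijection for rooted maps on general surfaces}, J. Combin. Theory Ser. A 145 (2017).

\bibitem[CGTV]{CGTV} C.-F.~Chen, J.~Garza-Vargas, J.~Tropp and R.~van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.

\bibitem[CMS]{CMS} G.~Chapuy, M.~Marcus and G.~Schaeffer, \emph{A bijection for rooted maps on orientable surfaces}, SIAM J. Discrete Math. 23 (2009).

\bibitem[Co]{Co} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993).

\bibitem[CS]{CS} P.~Chassaing and G.~Schaeffer, \emph{Random planar lattices and integrated superBrownian excursion}, Probab. Theory Related Fields 128 (2004).

\bibitem[DL]{DL} M.~Do{\l}\k{e}ga and M.~Lepoutre, \emph{Blossoming bijection for bipartite pointed maps and parametric rationality of general maps of any surface}, arXiv:2002.07238.

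\bibitem[EEK]{EEK} A.~Edmonds, J.~Ewing and R.~Kulkarni, \emph{Regular tessellations of surfaces and $(p,q,2)$-triangle groups}, Ann. of Math. 116 (1982).

\bibitem[FL]{FL} S.~Fomin and N.~Lulov, \emph{On the number of rim hook tableaux}, J. Math. Sci. 87 (1997).

\bibitem[GH]{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[GK]{GK} K.~Golubev and A.~Kamber, \emph{Cutoff on hyperbolic surfaces}, Geom. Dedicata 203 (2019).

\bibitem[HHM]{HHM} R.~van der Hofstad, G.~Hooghiemstra and P.~Van Mieghem, \emph{Distances in random graphs with finite variance degrees}, Random Structures Algorithms 27 (2005).

\bibitem[Li]{Li} T.~Lions, \emph{Typical distances in high-genus triangulations}, arXiv:2606.27357.

\bibitem[LP]{LP} E.~Lubetzky and Y.~Peres, \emph{Cutoff on all Ramanujan graphs}, Geom. Funct. Anal. 26 (2016).

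\bibitem[LS]{LS} M.~Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra 276 (2004).

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MNP]{MNP} M.~Magee, F.~Naud and D.~Puder, \emph{A random cover of a compact hyperbolic surface has relative spectral gap $\frac3{16}-\varepsilon$}, arXiv:2003.10911.

\bibitem[MP]{MP} M.~Magee and D.~Puder, \emph{The asymptotic statistics of random covering surfaces}, arXiv:2003.05892.

\bibitem[MPvH]{MPvH} M.~Magee, D.~Puder and R.~van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, arXiv:2504.08988.

\bibitem[Pa]{Pa} S.~J.~Patterson, \emph{A lattice-point problem in hyperbolic space}, Mathematika 22 (1975).

\bibitem[PZ]{PZ} D.~Puder and T.~Zimhoni, \emph{Local statistics of random permutations from free products}, arXiv:2203.12250.

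\bibitem[Sc]{Sc} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978).

\end{thebibliography}

\end{document}
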